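\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{geometry}

\title{Luce orders and a characterization\\ of Gibbs models for species sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Pbul}{P_{\bullet}}
\newcommand{\sizem}{\mbox{(size$-\alpha$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Yakubovich showed that in a sample from Gibbs$(\alpha)$ frequencies in size-biased order, the clusters ranked by value form a $\sizem$-biased permutation, and they conjectured the converse. We prove this conjecture, and show that no assumption on the form of the bias is needed. For a random distribution charging every positive integer, suppose only that for each sample size the ranking of the clusters, given the sample partition, arises from weighted sampling without replacement, with weights that may depend on the partition in any way. Then the frequencies are Gibbs$(\alpha)$ in size-biased order, for some $0\le\alpha<1$. Equivalently, these models are characterized by a conditional independence property of the ranking. The proof rests on a rigidity property of mixtures of Luce distributions. We also find all random discrete distributions on the line whose clusters are biased by a function of their size, and show that the laws of the first few ranks do not suffice for the characterization.
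\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the order of the species found in a random sample, and what the law of that order reveals about the population. Let $\Pbul=(P_1,P_2,\ldots)$ be a random discrete distribution with
\begin{equation}\label{proper}
P_i>0\ \text{ for all } i,\qquad \textstyle\sum_i P_i=1\qquad\text{almost surely},
\end{equation}
and let $X_1,X_2,\ldots$ be conditionally i.i.d.\ with law $\Pbul$. Ties among $X_1,\ldots,X_n$ split $[n]:=\{1,\ldots,n\}$ into {\em clusters}, which form an exchangeable random partition $\Pi_n$. Ranking the clusters by their common $X$-values gives their {\em value-order}. If $P_i$ is the frequency of the $i$th oldest allele in a population, this is the ranking by age of the alleles in the sample.

Suppose that $k$ objects with positive weights are drawn without replacement, each draw being made with probabilities proportional to the weights of the objects that remain. We call the result a {\em Luce order} \cite{Luce,Plackett}. An order of clusters of sizes $n_1,\ldots,n_k$ is {\em $\sizem$-biased} if it is a Luce order with weights $n_i-\alpha$. Donnelly and Tavar\'e \cite{DT} found that for $\GEM(0,\theta)$ frequencies the value-order is biased in this way with $\alpha=0$. The main theorem of Pitman and Yakubovich \cite{PY} states that the value-order is $\sizem$-biased whenever $\Pbul$ lists the frequencies of a Gibbs$(\alpha)$ partition in size-biased order, $0\le\alpha<1$. This includes $\GEM(\alpha,\theta)$. In \cite[\S1]{PY} they conjectured that no other $\Pbul$ has this property.

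Our main result confirms the conjecture under a much weaker hypothesis.

\begin{theorem}\label{thm:main}
For $\Pbul$ subject to \eqref{proper}, the following are equivalent.
\begin{itemize}
\item[\upshape(i)] For some $0\le\alpha<1$, $\Pbul$ lists the frequencies of a Gibbs$(\alpha)$ partition in size-biased order.
\item[\upshape(ii)] For some $0\le\alpha<1$ and every $n$, the value-order given $\Pi_n$ is $\sizem$-biased.
\item[\upshape(iii)] For every $n$, the value-order given $\Pi_n$ is a Luce order, with weights allowed to be arbitrary functions of $n$ and $\Pi_n$.
\item[\upshape(iv)] For every $n$, conditionally given $\Pi_n$, for each cluster the event that it has the least value is independent of the relative value-order of the other clusters.
\end{itemize}
The parameter $\alpha$ is the same in {\upshape(i)} and {\upshape(ii)}.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is the theorem of \cite{PY}, and (ii)$\Rightarrow$(i) is their conjecture. Most of our work goes into (iii)$\Rightarrow$(i). Conditions (iii) and (iv) involve no parameter, no formula, and no relation between the weights for different samples. They nevertheless force the weights to be $n_i-\alpha$, the partition to be of Gibbs type, and the frequencies to be in size-biased order.

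For $\alpha=0$, the link between the Ewens sampling formula and consistency of size-biased orders goes back to Donnelly and Joyce \cite{DJ}; see also \cite[Theorem 3.2 and the remark after it]{Gsurvey}. We do not claim that case of (ii)$\Rightarrow$(i) as new. Gibbs partitions have been characterized before by the product form of their probabilities \cite{GP}, by their prediction rule \cite{BBFT,DeBlasi}, and by a conditional neutrality property of their frequencies \cite{GS}. Those are conditions on the partition, whereas (iii) and (iv) are conditions on the ranking given the partition. Our key lemma concerns mixtures of Luce laws. Such mixtures have been studied for their identifiability, for instance in \cite{ZPX}, but we know of no earlier form of the lemma.

We work more generally with random discrete distributions on the line. Theorem \ref{thm:luce} extends Theorem \ref{thm:main} to all those with at least six atoms, where negative $\alpha$ and the uniform order also occur. Theorem \ref{thm:size} determines, for any number of atoms, all cases in which the weight of a cluster is a function of its size. Proposition \ref{prop:oldest} shows that it is not enough to know how the oldest few species in the sample are chosen. In particular, the rule of Watterson and Guess \cite{WG}, that an allele is the oldest in the sample with probability $n_i/n$, holds in a model which is not of Gibbs type.

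Section \ref{sec:background} sets up notation and some elementary lemmas. The two classification theorems and Theorem \ref{thm:main} are proved in Section \ref{sec:main}. Section \ref{sec:related} treats the first few ranks. The results on mixtures of Luce laws are proved in the Appendix.

\section{Background and notation}\label{sec:background}

\subsection{Partitions and orders generated by a sample}

Let $F$ be a random purely atomic probability measure on $\BR$, with $K\le\infty$ atoms, and let $X_1,X_2,\ldots$ be conditionally i.i.d.\ with law $F$. Write $\Pi_\infty=(\Pi_n)$. Almost surely each atom gives rise to a cluster of $\Pi_\infty$, whose limiting frequency is the mass of that atom. See \cite{CSP} for background.

Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a composition of $n=|\lambda|$, and let $C_1,\ldots,C_k$ be sets of sizes $\lambda_1,\dots,\lambda_k$ which partition $[n]$. Put $p(\lambda):=\BP(\Pi_n=\{C_1,\ldots,C_k\})$. Given this event, the value-order is a random ordering of the labels $[k]$, whose law we denote by $Q_\lambda$. Thus
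\begin{equation}\label{oeppf}
p(\lambda)\,Q_\lambda(1,2,\ldots,k)=\BE\sum_{x_1<\cdots<x_k}F\{x_1\}^{\lambda_1}\cdots F\{x_k\}^{\lambda_k}.
\end{equation}
The function $p$ is symmetric, and permuting the parts of $\lambda$ merely relabels $Q_\lambda$. All ordered partitions of $[n]$ with the same list of sizes are equally likely. So it makes no difference whether a statement about the value-order is made for the clusters or, as in \cite{PY}, for their sizes.

Call $k$ {\em admissible} if $\BP(K\ge k)>0$. By \eqref{oeppf}, if $k$ is admissible then $p(\lambda)>0$ and $Q_\lambda$ charges every ordering. Otherwise $p(\lambda)=0$. We consider $Q_\lambda$ only for admissible $k$.

The {\em extensions} of $\lambda$ are the compositions $\lambda+e_j$, $j\in[k]$, with $e_j$ the $j$th unit vector, together with $(\lambda,1)$ if $k+1$ is admissible. Conditioning on the cluster joined by observation $n+1$ gives
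\begin{equation}\label{consistent}
p(\lambda)\,Q_\lambda=\sum_{j=1}^k p(\lambda+e_j)\,Q_{\lambda+e_j}+p(\lambda,1)\,Q'_{(\lambda,1)},
\end{equation}
where the prime denotes the law of the order induced on $[k]$.

\subsection{Luce orders}

For a vector $a=(a_1,\ldots,a_k)$ of positive weights, let $a(B):=\sum_{i\in B}a_i$, and let $L_a$ be the law of the Luce order:
\[
L_a(i_1,\ldots,i_k)=\prod_{r=1}^k\frac{a_{i_r}}{a_{i_r}+\cdots+a_{i_k}} .
\]
We have $L_a=L_b$ if and only if $a\propto b$, meaning that $a$ is a positive multiple of $b$. The law $L_a$ is that of the order in which independent exponential clocks with rates $a_i$ ring. This yields two standard facts.
\begin{itemize}
\item[(L1)] The order induced on $B\subseteq[k]$ is the Luce order with weights $(a_i,i\in B)$. In particular, $i$ is first in $B$ with probability $a_i/a(B)$.
\item[(L2)] Split $[k]$ into groups, and rank the groups by their earliest members. This ranking is the Luce order whose weights are the total weights of the groups. It and the orders within the groups are mutually independent.
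\end{itemize}
We also need the identity
\begin{equation}\label{polya}
\sum_{j=1}^k a_j\,L_{a+e_j}=a([k])\,L_a,
\end{equation}
which underlies the ordered Chinese restaurant process of \cite{PY}. It is enough to check it at the ordering $(1,\ldots,k)$. Put $A_j:=a_j+\cdots+a_k$, $A_{k+1}:=0$, and $T_j:=A_j\prod_{i<j}A_i/(A_i+1)$. At that ordering
\[
a_jL_{a+e_j}/L_a=(a_j+1)\prod_{i\le j}\frac{A_i}{A_i+1}=T_j-T_{j+1},
\]
and the sum telescopes to $A_1$.

The next lemma is a version of Luce's choice axiom \cite{Luce}.

\begin{lemma}\label{lem:indep}
Let $Q$ be a law on orderings of $[k]$ under which each $i$ is first with probability $f_i>0$. Then $Q$ is a Luce law if and only if, for each $i$, the event that $i$ is first is independent of the order of the other items.
\end{lemma}

\begin{proof}
Necessity follows from (L2). For sufficiency we use induction on $k$, the case $k\le2$ being trivial. Let $Q^i$ be the law of the order on $[k]\setminus\{i\}$. Let $j\ne i$, and let $\rho$ be an ordering of $[k]\setminus\{i,j\}$, with probability $R(\rho)$. According as $j$ or $i$ is first overall,
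\[
Q^i(j,\rho)=f_jR(\rho)+f_iQ^i(j,\rho).
\]
So $Q^i$ has the same independence property, with probabilities $f_j/(1-f_i)$ of being first. By induction $Q^i$ is the Luce law with weights $f_j$, $j\neq i$. As $Q(i,\cdot)=f_iQ^i(\cdot)$, we get $Q=L_f$.
\end{proof}

We say that $F$ is {\em in size-biased order} if its atoms, read from left to right, form a finite or infinite sequence, and the sequence of their masses is distributed as a size-biased permutation of the ranked masses.

\begin{lemma}\label{lem:sb}
$F$ is in size-biased order if and only if, given $\Pi_\infty$, the value-order of any finitely many clusters is the Luce order whose weights are their limiting frequencies.
\end{lemma}

\begin{proof}
Let $F$ be in size-biased order. The law of the ordered partitions depends only on the law of the sequence of masses. So we may start from the ranked masses, place each atom at an independent exponential location with rate equal to its mass, and select the sampled atoms independently of these locations. The stated property is then clear. Conversely, that property says that given $\Pi_\infty$ the clusters are ordered like exponential clocks whose rates are their frequencies. The rates sum to $1$, so the clocks ring one after another, in size-biased order.
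\end{proof}

\subsection{Gibbs partitions}

For $\alpha<1$, the partition $\Pi_\infty$ is {\em Gibbs$(\alpha)$} if
\begin{equation}\label{gibbs}
p(\lambda)=V_{k:|\lambda|}\prod_{i=1}^k(1-\alpha)_{\lambda_i-1}
\end{equation}
for some constants $V_{k:n}\ge0$, where $(x)_r:=x(x+1)\cdots(x+r-1)$. Any two compositions with the same sum and the same number of parts are joined by a chain of moves from $\lambda+e_i$ to $\lambda+e_j$. Hence, for each fixed $k$, the form \eqref{gibbs} is equivalent to the condition that for all $\lambda$ with $k$ parts
\begin{equation}\label{rule}
p(\lambda+e_i)/(\lambda_i-\alpha)\quad\text{does not depend on } i\in[k].
\end{equation}
By \cite[Theorem 12]{GP}, for $\alpha<0$ a Gibbs$(\alpha)$ partition almost surely either has finitely many clusters or consists of singletons.

Write $\lambda-\alpha$ for the vector $(\lambda_i-\alpha)$. For $0\le\alpha<1$, the ``if'' part of the following lemma is the main theorem of \cite{PY}.

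\begin{lemma}\label{lem:mart}
Let $\Pi_\infty$ be Gibbs$(\alpha)$ for some $\alpha<1$. Then $Q_\lambda=L_{\lambda-\alpha}$ for all $\lambda$ if and only if $F$ is in size-biased order.
\end{lemma}

\begin{proof}
Condition on $\Pi_n=\{C_1,\ldots,C_k\}$, and for $m\ge n$ let $N(m)$ be the vector of sizes of these $k$ clusters in $\Pi_m$. By \eqref{rule} and \eqref{polya}, $L_{N(m)-\alpha}$ is a martingale in the filtration of $(\Pi_m)$. Its limit is the Luce law whose weights are the frequencies of the $k$ clusters. The conditional law of their value-order given $\Pi_m$ is another martingale, and its limit is the conditional law given $\Pi_\infty$. Two bounded martingales coincide if and only if their limits do. Now apply (L1) and Lemma \ref{lem:sb}.
\end{proof}

\section{Main results}\label{sec:main}

We deduce Theorem \ref{thm:main} from the following more general statement.

\begin{theorem}\label{thm:luce}
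Suppose that $F$ has at least six atoms almost surely. Then every $Q_\lambda$ is a Luce law if and only if one of the following holds.
\begin{itemize}
\item[\upshape(a)] Every $Q_\lambda$ is uniform.
\item[\upshape(b)] $\Pi_\infty$ is Gibbs$(\alpha)$ for some $\alpha<1$, and $F$ is in size-biased order. In this case $Q_\lambda=L_{\lambda-\alpha}$.
\end{itemize}
\end{theorem}

Some condition on the number of atoms is needed, because on two items every law with full support is a Luce law. We do not know whether six can be replaced by three, four or five. When the weights are given by a {\em pseudo-size} function in the sense of \cite{PY}, no such condition is needed.

\begin{theorem}\label{thm:size}
Suppose that $\BP(K\ge2)>0$, and let $s$ be a positive function on the positive integers. Then $Q_\lambda$ is the Luce law with weights $s(\lambda_i)$ for every $\lambda$ if and only if one of the following holds.
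\begin{itemize}
\item[\upshape(a)] $s$ is constant and every $Q_\lambda$ is uniform.
\item[\upshape(b)] $s(m)\propto m-\alpha$ for some $\alpha<1$, $\Pi_\infty$ is Gibbs$(\alpha)$, and $F$ is in size-biased order.
\item[\upshape(c)] $K\le2$ almost surely, and given $K=2$ the mass $H$ of the left atom either is a constant $x$, with $s(m)\propto(x/(1-x))^m$, or has a beta$(\gamma,\delta)$ law, with $s(m)\propto(\gamma)_m/(\delta)_m$.
\end{itemize}
\end{theorem}

We begin with Theorem \ref{thm:size}, which already contains the conjecture of \cite{PY}.

\subsection{Weights depending only on size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Sufficiency is trivial for (a), is Lemma \ref{lem:mart} for (b), and follows from \eqref{oeppf} for (c).

For necessity, put $d(m):=s(m+1)-s(m)$. Fix $\lambda$ with an admissible number $k\ge2$ of parts, and let $a_i:=s(\lambda_i)$. By (L1) we have $Q'_{(\lambda,1)}=L_a$, so \eqref{consistent} becomes
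\[
\sum_{l=1}^kp(\lambda+e_l)\bigl(L_{a+d(\lambda_l)e_l}-L_a\bigr)=0 .
\]
Let $i\ne j$ and $\{i,j\}\subseteq B\subseteq[k]$. Integrate the function $a_j1\{i\text{ is first in }B\}-a_i1\{j\text{ is first in }B\}$, whose mean under $L_b$ is $(a_jb_i-a_ib_j)/b(B)$. Only the terms $l=i$ and $l=j$ contribute, and we obtain
\begin{equation}\label{pair}
\frac{p(\lambda+e_i)\,d(\lambda_i)}{a_i\,\bigl(a(B)+d(\lambda_i)\bigr)}
=\frac{p(\lambda+e_j)\,d(\lambda_j)}{a_j\,\bigl(a(B)+d(\lambda_j)\bigr)} .
\end{equation}
Taking $k=2$ shows that $d$ vanishes either everywhere or nowhere. The first possibility is (a), so assume the second.

Suppose that $3$ is admissible. Apply \eqref{pair} to $\lambda=(m,m',1)$ and $(i,j)=(1,2)$, with $B=\{1,2\}$ and with $B=\{1,2,3\}$. The ratio $(c+d(m))/(c+d(m'))$ is then the same for two different values of $c$, so $d(m)=d(m')$. Thus $s$ is affine, positive and not constant, which means $s(m)\propto m-\alpha$ with $\alpha<1$. Now \eqref{pair} reduces to \eqref{rule}, so $\Pi_\infty$ is Gibbs$(\alpha)$. Lemma \ref{lem:mart} gives (b).

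Suppose instead that $K\le2$. For $i,j\ge1$ put $M(i,j):=\BE[H^i(1-H)^j\mid K=2]$. The hypothesis says that $g(i,j):=M(i,j)/s(i)$ is symmetric. Let $h(i):=s(i)/d(i)$. The identity $M(i,j)=M(i+1,j)+M(i,j+1)$ and its mirror image give
\[
g(i,j)=\Bigl(1+\frac1{h(i)}\Bigr)g(i+1,j)+g(i,j+1)=g(i+1,j)+\Bigl(1+\frac1{h(j)}\Bigr)g(i,j+1).
\]
Hence $g(i+1,j)/h(i)=g(i,j+1)/h(j)$, and it follows that
\begin{equation}\label{two}
\frac{M(i+1,j)}{M(i,j)}=\frac{1+h(i)}{1+h(i)+h(j)},\qquad
\frac{M(i,j+1)}{M(i,j)}=\frac{h(j)}{1+h(i)+h(j)} .
\end{equation}
Computing $M(i+1,j+1)/M(i,j)$ in two ways gives $h(i+1)-h(i)=h(j+1)-h(j)$. So $h$ is affine.

If $h$ is constant, then $M(i,j)\propto x^i(1-x)^j$ for some $x\in(0,1)$, so $H=x$. Otherwise the ratios \eqref{two} are $(i+\gamma)/(i+j+\gamma+\delta)$ and $(j+\delta)/(i+j+\gamma+\delta)$ for some $\gamma,\delta$, and their positivity gives $\gamma,\delta>-1$. The law of $H$ weighted by $H(1-H)$ then has the moments of beta$(\gamma+1,\delta+1)$. So $H$ has a density proportional to $x^{\gamma-1}(1-x)^{\delta-1}$, and integrability forces $\gamma,\delta>0$. In both cases $s$ is read from $s(i+1)/s(i)=1+1/h(i)$.
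\end{proof}

\subsection{Arbitrary weights}

Now suppose only that $Q_\lambda=L_{w(\lambda)}$ for some positive vectors $w(\lambda)$. Permuting the parts of $\lambda$ permutes the weights, so equal parts of $\lambda$ have equal weights. Equation \eqref{consistent} represents one Luce law as a mixture of others. The key lemma says that \eqref{polya} is essentially the only such representation with $k$ terms.

\begin{lemma}\label{lem:key}
Let $k\ge4$, and suppose that $L_a=\sum_{j=1}^k\pi_jL_{b^j}$, where all $\pi_j>0$ and $a,b^1,\ldots,b^k$ are positive vectors in $\BR^k$. Then there are a real number $\tau$ and a permutation $\sigma$ of $[k]$ such that
\[
b^j\propto a+\tau e_{\sigma(j)}\qquad(j\in[k]).
\]
\end{lemma}

The mixture \eqref{consistent} generally has $k+1$ terms. We shall remove the last one by an induction, which is started with the help of the next lemma.

\begin{lemma}\label{lem:ties}
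Suppose that every $Q_\lambda$ is a Luce law. Let $\lambda$ have an admissible number $k$ of parts, and suppose that $A:=\{i:\lambda_i=1\}$ has at least four elements. In $\lambda$ and in each of its extensions, scale the weights so that parts equal to $1$ have weight $1$. Let $1+\tau$ be the weight of $j$ in $\lambda+e_j$, for $j\in A$. Let $D$ be a non-empty subset of $[k]\setminus A$, with total weight $z_0$ in $\lambda$. Then the total weight of $D$ is $z_0$ in $\lambda+e_j$ for $j\in A$, and is $z_0$ or $z_0+\tau$ in every other extension.
\end{lemma}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:luce}]
Sufficiency is Lemma \ref{lem:mart}, so assume that $Q_\lambda=L_{w(\lambda)}$ for all $\lambda$. In Steps 1 and 2 the number of parts $k$ is admissible and at least $6$. We write $1^r$ for $r$ parts equal to $1$.

\smallskip
{\em Step 1: one part equal to $2$.} Define $t_k$ by $w(2,1^{k-1})\propto(1+t_k,1,\ldots,1)$. Lemma \ref{lem:ties} with $\lambda=(2,1^{k-1})$ and $D=\{1\}$ shows that
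\[
w(2,2,1^{k-2})\propto(1+t_k,1+t_k,1,\ldots,1).
\]
If $k+1$ is admissible, the same holds with $k+1$ in place of $k$. Apply Lemma \ref{lem:ties} to $\lambda=(2,2,1^{k-2})$ and its extension $(\lambda,1)$, with $D=\{1\}$ and with $D=\{1,2\}$. It shows that $t_{k+1}-t_k$ and $2(t_{k+1}-t_k)$ both lie in $\{0,\tau\}$. So $t_{k+1}=t_k$. Let $t$ be the common value of the $t_k$.

\smallskip
{\em Step 2: at least six parts.} We claim that
\begin{equation}\label{affine}
w(\lambda)\propto W(\lambda):=\bigl(1+t(\lambda_i-1),\ i\in[k]\bigr).
\end{equation}
We use induction on the {\em excess} $|\lambda|-k$, for all $k$ at once. The claim holds for excess $0$ by symmetry, and for excess $1$ by Step 1. Suppose that it holds for excess $r\ge1$, and let $\lambda$ have excess $r$. The extension $(\lambda,1)$, if present, also has excess $r$, so $Q'_{(\lambda,1)}=L_{W(\lambda)}=Q_\lambda$. Moving this term to the left side of \eqref{consistent} exhibits $L_{W(\lambda)}$ as a mixture of the $k$ laws $Q_{\lambda+e_j}$ with positive coefficients. By Lemma \ref{lem:key},
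\begin{equation}\label{step}
w(\lambda+e_j)\propto W(\lambda)+\tau e_{\sigma(j)}\qquad(j\in[k])
\end{equation}
for a number $\tau$ and a permutation $\sigma$, both depending on $\lambda$. Every composition of excess $r+1$ is of the form $\lambda+e_j$. So it suffices to show that $\tau e_{\sigma(j)}=te_j$.

Suppose first that $t\ne0$. Choose $i$ with $\lambda_i\ge2$. For $j\ne i$, the composition $\lambda+e_j$ is also an extension of $\lambda':=\lambda+e_j-e_i$, which has excess $r$. By \eqref{step} for $\lambda$ and $\lambda'$,
\[
W(\lambda)+\tau e_{\sigma(j)}\propto W(\lambda)+te_j-te_i+\tau'e_l
\]
for some $\tau'$ and $l$. The two sides differ in at most four coordinates and $k>4$, so they are equal:
\[
\tau e_{\sigma(j)}+te_i=te_j+\tau'e_l .
\]
Either $\tau e_{\sigma(j)}=-te_i$, or the left side has a non-zero $i$th coordinate. In the second case $l=i$, and comparing $j$th coordinates gives $\tau e_{\sigma(j)}=te_j$. The first case occurs for at most one $j$, since $\sigma$ is a permutation. So the second occurs for some $j$, whence $\tau=t$, and then the first never occurs. Thus $\sigma(j)=j$ for all $j\ne i$, and $\sigma$ is the identity.

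Suppose next that $t=0$, so that $W(\lambda)=(1,\ldots,1)$. By \eqref{step}, the laws $Q_{\lambda+e_j}$, $j\in[k]$, are either all uniform or all non-uniform. The compositions with $k$ parts and excess $r+1$ are connected by moves from $\lambda+e_i$ to $\lambda+e_j$. It is therefore enough to find one $\lambda$ with $k$ parts and excess $r$ for which $\tau=0$. Take $\lambda=(r,2,1^{k-2})$. For $j\ge3$, every part of $\lambda+e_j$, except possibly the first, is equal to some other part. If $\tau\ne0$, the weight of $\sigma(j)$ differs from all the other weights, so $\sigma(j)=1$ for every $j\ge3$. This is impossible, and \eqref{affine} is proved.

Positivity of the weights in \eqref{affine} forces $t\ge0$. If $t=0$, then $Q_\lambda$ is uniform for $k\ge6$. If $t>0$, put $\alpha:=1-1/t$, so that $Q_\lambda=L_{\lambda-\alpha}$ for $k\ge6$. The derivation of \eqref{pair} used only $\lambda$ and its extensions. It therefore gives \eqref{rule}, and hence \eqref{gibbs}, for $k\ge6$.

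\smallskip
{\em Step 3: fewer parts.} We extend these conclusions from $k+1$ parts to $k$ parts, for $k=5,4,\ldots,1$. Since $K>k$, a sample with $k$ clusters almost surely acquires another. Decomposing according to the clusters $j_1,\ldots,j_r$ joined before this happens gives
\[
p(\lambda)Q_\lambda=\sum_{r\ge0}\ \sum_{j_1,\ldots,j_r\in[k]}p(\mu,1)\,Q'_{(\mu,1)},\qquad \mu:=\lambda+e_{j_1}+\cdots+e_{j_r}.
\]
If $t=0$, then $Q_\lambda$ is a mixture of uniform laws, and we obtain (a). If $t>0$, then with $n=|\lambda|$ the summand is $V_{k+1:n+r+1}\prod_i(1-\alpha)_{\mu_i-1}L_{\mu-\alpha}$. Applying \eqref{polya} $r$ times to the inner sum yields
\[
p(\lambda)Q_\lambda=\Bigl(\sum_{r\ge0}V_{k+1:n+r+1}\,(n-k\alpha)_r\Bigr)\prod_{i=1}^k(1-\alpha)_{\lambda_i-1}\;L_{\lambda-\alpha}.
\]
So \eqref{gibbs} and $Q_\lambda=L_{\lambda-\alpha}$ hold for all $k$, and Lemma \ref{lem:mart} gives (b).
\end{proof}

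\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i) and (ii) are equivalent, with the same $\alpha$, by Theorem \ref{thm:size}. Clearly (ii) implies (iii), and (iii) is equivalent to (iv) by Lemma \ref{lem:indep}.

Assume (iii) and apply Theorem \ref{thm:luce}. Let $K_n$ be the number of clusters of $\Pi_n$, so that $K_n\to\infty$ by \eqref{proper}. In case (a) we would have $\BP(X_1=\min_{i\le n}X_i)=\BE(1/K_n)\to0$, whereas this probability is at least $\BE P_1>0$. So case (b) holds. There are infinitely many clusters of positive frequency, which excludes $\alpha<0$. This gives (i).
\end{proof}

\section{Related calculations}\label{sec:related}

The formula $(n_i-\alpha)/(n-k\alpha)$ for the probability that an allele is the oldest in the sample \cite{PY,WG} involves only the first rank. We now ask how much such partial information determines. Throughout this section $\Pbul$ satisfies \eqref{proper} and $0\le\alpha<1$. Say that $(O_r)$ holds if, for every $\lambda$, the first $\min(r,k)$ items have the same joint law under $Q_\lambda$ as under $L_{\lambda-\alpha}$.

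\begin{proposition}\label{prop:oldest}\
\begin{itemize}
\item[\upshape(a)] If $(O_1)$ holds and $\Pbul$ is in size-biased order, then $\Pi_\infty$ is Gibbs$(\alpha)$.
\item[\upshape(b)] If $(O_2)$ holds, then $\Pi_\infty$ is Gibbs$(\alpha)$.
\item[\upshape(c)] For every $r$ and $\alpha$, there is a $\Pbul$ which satisfies $(O_r)$ and is not in size-biased order.
\item[\upshape(d)] For $\alpha=0$, there is a $\Pbul$ which satisfies $(O_1)$ and whose partition is not Gibbs$(\alpha')$ for any $\alpha'<1$.
\end{itemize}
\end{proposition}

We do not know whether (d) extends to $0<\alpha<1$. In the proofs, $q_i(\lambda)$ denotes the probability that $\Pi_n=\{C_1,\ldots,C_k\}$ and $C_i$ has the least value.

\subsection{Conditions which force a Gibbs partition}

\begin{proof}[Proof of (a)]
By Lemma \ref{lem:sb}, $q_i(\lambda)=M(\lambda+e_i)$, where
\[
M(\mu):=\BE\sum_{j_1,\ldots,j_k\text{ distinct}}\frac{P_{j_1}^{\mu_1}\cdots P_{j_k}^{\mu_k}}{P_{j_1}+\cdots+P_{j_k}} .
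\]
So $(O_1)$ says that $M$ satisfies \eqref{rule}. Hence $M(\mu)$ has the form \eqref{gibbs} for $|\mu|>k$. It follows that $p(\lambda)=\sum_iM(\lambda+e_i)$ has this form too.
\end{proof}

\begin{proof}[Proof of (b)]
Put $a:=\lambda-\alpha$, $S:=a([k])$ and $\bar p:=\sum_jp(\lambda+e_j)$. In an ordering of $[k+1]$, the event that $i$ is first in $[k]$ is determined by the first two items. By $(O_2)$ and (L1), it has probability $a_i/S$ under $Q_{(\lambda,1)}$. Evaluating \eqref{consistent} on this event gives
\[
\bar p\,\frac{a_i}{S}=\frac{\bar p\,a_i+p(\lambda+e_i)}{S+1}.
\]
Thus $p(\lambda+e_i)=\bar p\,a_i/S$, which is \eqref{rule}.
\end{proof}

\subsection{Two counterexamples}

\begin{proof}[Proof of (c)]
Start from $\GEM(\alpha,1)$, which satisfies condition (i) of Theorem \ref{thm:main}, and let $m:=2r+2$. By the stick-breaking construction, $(P_1,\ldots,P_m)$ has a positive continuous density $f$ on the open simplex. It is independent of the remaining frequencies divided by their sum.

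Choose a non-zero continuous function $g$, with compact support in the open simplex, which changes sign under each of the $r+1$ transpositions $(1\,2),(3\,4),\ldots,(m-1\ m)$ of coordinates. Replace $f$ by $f+\varepsilon g$, with $\varepsilon>0$ so small that $\varepsilon|g|\le f$. Keep the rescaled tail independent and with the same law.

Let $l:=\min(r,k)$. Consider the probability that $\Pi_n=\{C_1,\ldots,C_k\}$ and that $C_1,\ldots,C_l$ have the $l$ least values, in this order. It is a sum over $j_1<\cdots<j_l$ of expectations of
\[
P_{j_1}^{\lambda_1}\cdots P_{j_l}^{\lambda_l}\times\bigl(\text{a symmetric function of }(P_j,\ j>j_l)\bigr).
\]
At least one of the $r+1$ transpositions avoids $j_1,\ldots,j_l$. It leaves this expression unchanged, so $g$ contributes nothing. Thus $(O_r)$ still holds, and the law of $\Pi_\infty$ is unchanged. That law determines the law of the frequencies in size-biased order, and the law of $\Pbul$ has changed. So the new $\Pbul$ is not in size-biased order.
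\end{proof}

The last example belongs to the class derived from self-similar random sets. Size-biasing properties of the extreme interval of such sets were studied by Pitman and Yor \cite{PYor} and by Gnedin and Pitman \cite{GPss}. We verify directly what we need.

\begin{proof}[Proof of (d)]
Let $T$ be a Poisson process on $(0,\infty)$ with intensity $dx/x$. Put $T_s:=T\cap(0,s)$, and let $Y_s<\infty$ be the sum of the points of $T_s$. Give each $s\in T$ the mass $\min(s,(1-Y_s)^+)$. The points of positive mass form a decreasing sequence, and all but the first have mass equal to their location. Their masses, in this order, define a $\Pbul$ subject to \eqref{proper}.

Let $m_\lambda(T_s)$ be the sum of $x_1^{\lambda_1}\cdots x_k^{\lambda_k}$ over distinct $x_1,\ldots,x_k\in T_s$, and let $\lambda^{(i)}$ be $\lambda$ with its $i$th part deleted. Two applications of the Mecke formula give
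\begin{align*}
q_i(\lambda)&=\int_0^\infty\frac{ds}{s}\,\BE\Bigl[\min\bigl(s,(1-Y_s)^+\bigr)^{\lambda_i}\,m_{\lambda^{(i)}}(T_s)\Bigr]\\
&=\lambda_i\int_0^\infty\frac{ds}{s}\,\BE\Bigl[m_{\lambda^{(i)}}(T_s)\int_0^sx^{\lambda_i}\,1\{x+Y_s<1\}\,\frac{dx}{x}\Bigr]
=\lambda_i\int_0^\infty\frac{ds}{s}\,\BE\bigl[m_\lambda(T_s);\,Y_s<1\bigr].
\end{align*}
Since $T_s$ is distributed as $sT_1$, this equals $(\lambda_i/n)\,\BE[m_\lambda(T_1)Y_1^{-n}]$. So $(O_1)$ holds with $\alpha=0$, and $\Pi_\infty$ has the law of the partition generated by the frequencies $x/Y_1$, $x\in T_1$.

Given $X_1\ne X_2$, let $R$ be the frequency of the cluster of $1$ divided by the total frequency of the clusters of $1$ and $2$. In a Gibbs$(\alpha')$ partition these two clusters grow as a P\'olya urn, by \eqref{rule}, so $R$ is beta$(1-\alpha',1-\alpha')$. In our example, the Mecke formula shows that the density of $R$ at $u$ is proportional to
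\[
\int_0^{1/\max(u,1-u)}v\,\BE\bigl[(v+Y_1)^{-2}\bigr]\,dv .
\]
This is bounded away from $0$ and $\infty$ on $(0,1)$, and is not constant. No beta density has both properties.
\end{proof}

\appendix
\section{Appendix: mixtures of Luce laws}

Throughout this appendix, $b$ is a random positive vector in $\BR^k$, defined on a finite probability space $\Omega$ whose points all have positive probability, and
\begin{equation}\label{mix}
\BE\,L_b=L_a
\end{equation}
for a fixed positive vector $a$. We may multiply $b$ by any positive function on $\Omega$. We start with a standard uniqueness argument from the theory of moments.

\begin{lemma}\label{lem:cheb}
Let $\mu$ and $\nu$ be positive measures on $\BR$ with finite supports and equal total masses, and let $\mu$ have at most $r$ atoms. Suppose that $\int(c+y)^{-1}\mu(dy)=\int(c+y)^{-1}\nu(dy)$ for $2r$ distinct numbers $c$, each satisfying $c+y>0$ on both supports. Then every atom of $\nu$ is an atom of $\mu$.
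\end{lemma}

\begin{proof}
Let $y_i$ be the atoms of $\mu$. By partial fractions, $\prod_i(y-y_i)^2/\prod_c(c+y)$ is a linear combination of $1$ and the functions $(c+y)^{-1}$. Its $\nu$-integral therefore equals its $\mu$-integral, which is $0$. It is non-negative on the support of $\nu$, and vanishes only at the $y_i$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $b_i/b_j=a_i/a_j$ on all of $\Omega$ for one pair $i\ne j$, then $b\propto a$ on all of $\Omega$.
\end{lemma}

\begin{proof}
Scale $b$ so that $b_i=a_i$ and $b_j=a_j$, and let $l\ne i,j$. Evaluating \eqref{mix} on the events that $i$ is first in $\{i,l\}$ and in $\{i,j,l\}$ gives $\BE(c+b_l)^{-1}=(c+a_l)^{-1}$ for $c=a_i$ and $c=a_i+a_j$. By Lemma \ref{lem:cheb} with $r=1$, $b_l=a_l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Here $\Omega$ has $k\ge4$ points. Scale $a$ and $b$ to have sum $1$, so that $\BE b=a$. For $i\ne j$ put
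\[
\Delta_{ij}:=\frac{b_i}{b_i+b_j}-\frac{a_i}{a_i+a_j},\qquad S_{ij}:=\{\Delta_{ij}\ne0\}.
\]
Then $\BE\Delta_{ij}=0$. If some $\Delta_{ij}$ vanishes identically, Lemma \ref{lem:flat} gives the conclusion with $\tau=0$. So assume that each $\Delta_{ij}$ takes both signs.

\smallskip
{\em Step 1: orthogonality.} If events $G_1,\ldots,G_r$ are independent under every Luce law, then evaluating \eqref{mix} on their intersection gives
\begin{equation}\label{product}
\BE\bigl[L_b(G_1)\cdots L_b(G_r)\bigr]=L_a(G_1)\cdots L_a(G_r).
\end{equation}
By (L2), it follows that $\BE[b_l\Delta_{ij}]=0$ for $l\ne i,j$, and that $\BE[(b_i+b_j)\Delta_{ij}]=0$. Since $b_i=(b_i+b_j)(\Delta_{ij}+\text{constant})$, we obtain for all real $c_1,\ldots,c_k$
\begin{equation}\label{dual}
\BE\Bigl[\Delta_{ij}\sum_lc_lb_l\Bigr]=(c_i-c_j)\,\BE\bigl[(b_i+b_j)\Delta_{ij}^2\bigr].
\end{equation}
The last expectation is positive. So if $\sum_lc_lb_l=0$, then all the $c_l$ are equal, and hence zero. Thus $b_1,\ldots,b_k$ are linearly independent functions on $\Omega$.

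\smallskip
{\em Step 2: merging a pair.} Fix $i\ne j$ and write $\Delta=\Delta_{ij}$. Let $v$ be the vector with $k-1$ coordinates obtained from $b$ by replacing $b_i$ and $b_j$ with their sum, and let $\bar v:=\BE v$. The coordinates of $v$ are linearly independent. Equivalently,
\begin{equation}\label{span}
\text{the $k$ vectors } v(\omega),\ \omega\in\Omega,\ \text{span } \BR^{k-1}.
\end{equation}
They are also orthogonal to $\Delta$, so together with $\Delta$ they form a basis of the functions on $\Omega$. For each merged item $l$ we can therefore write
\[
v_l\Delta=\gamma_l\Delta+\sum_pc_{lp}v_p .
\]
By (L2), $\BE L_v=L_{\bar v}$. So \eqref{dual} holds for $v$ and the corresponding functions $\Delta'_{pq}$, none of which vanishes identically.

Let $l,p,q$ be distinct merged items. Consider the events that $i$ precedes $j$, that $l$ is the first merged item, and that $p$ precedes $q$. By (L2) they are independent under every Luce law. So \eqref{product} gives $\BE[v_l\Delta\Delta'_{pq}]=0$ and $\BE[\Delta\Delta'_{pq}]=0$, and then \eqref{dual} gives $c_{lp}=c_{lq}$. Using $\sum_pv_p=1$ and $\BE[v_l\Delta]=\BE\Delta=0$, we conclude that
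\[
v_l\Delta=\gamma_l\Delta+\beta_l(v_l-\bar v_l)
\]
for some constant $\beta_l$. Summing over $l$ shows that $\sum_l\beta_l(v_l-\bar v_l)$ is a multiple of $\Delta$. It is also orthogonal to $\Delta$, so it vanishes. It equals $\sum_l(\beta_l-\beta)v_l$ with $\beta:=\sum_p\beta_p\bar v_p$, so every $\beta_l$ equals $\beta$. In vector form,
\begin{equation}\label{quadric}
(\Delta-\beta)(v-\bar v)=\Delta\,(\gamma-\bar v).
\end{equation}

If $\beta=0$, then $v$ is constant on $S_{ij}$. By \eqref{span}, $S_{ij}$ has at most two points, and hence exactly two. We call such a pair $\{i,j\}$ {\em narrow}.

Suppose that $\beta\ne0$. If $\gamma\ne\bar v$, then \eqref{quadric} shows that $\Delta$ never equals $\beta$ and that all values of $v$ lie on one line. This contradicts \eqref{span}, because $k-1\ge3$. So $\gamma=\bar v$, and $\Delta=\beta$ wherever $v\ne\bar v$. There is at most one point with $v=\bar v$. Indeed, if there were two, then $\bar v$ would be an average of the other $k-2$ vectors, contrary to \eqref{span}. Since $\BE\Delta=0$, there is exactly one such point, say $\omega_{ij}$. Therefore
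\begin{itemize}
\item $b(\omega_{ij})=a+\varepsilon(e_i-e_j)$ for some $\varepsilon\ne0$;
\item at every other point, $\Delta_{ij}$ is non-zero with sign opposite to that of $\varepsilon$.
\end{itemize}
We call such a pair {\em wide}. For a wide pair, $S_{ij}=\Omega$.

\smallskip
{\em Step 3: there are no wide pairs.} Two disjoint pairs $\{i,j\}$ and $\{p,q\}$ cannot both be wide, because $\Delta_{pq}(\omega_{ij})=0$.

Nor can three pairs with a common element, say $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, all be wide. To see this, write $b(\omega_{1l})=a+\varepsilon_l(e_1-e_l)$ for $l=2,3,4$. These three points are distinct. For $l\ne l'$, the sign of $\Delta_{1l}(\omega_{1l'})$ is that of $\varepsilon_{l'}$, and it is also opposite to that of $\varepsilon_l$. But three numbers cannot have pairwise opposite signs.

Now suppose that some pair, say $\{1,2\}$, is wide, and let $l\in\{3,4\}$. As $\Delta_{12}$ never vanishes, $S_{1l}\cup S_{2l}=\Omega$. Both sets contain $\omega_{12}$, and $k\ge4$, so they cannot both have two points. Hence $\{1,l\}$ or $\{2,l\}$ is wide. Every choice for $l=3$ and $l=4$ produces one of the two configurations just excluded.

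\smallskip
{\em Step 4: conclusion.} All pairs are narrow. Let $\{i,j\}$ and $\{p,q\}$ be disjoint. Then $\Delta_{pq}$ is constant on $S_{ij}$, since it is a function of the vector $v$ obtained by merging $i$ and $j$. If $S_{ij}$ met $S_{pq}$, these two-point sets would coincide, and $\Delta_{pq}$ would take only one sign. So $S_{ij}\cap S_{pq}=\emptyset$.

At a given point of $\Omega$, arrange the ratios $b_l/a_l$ as $y_1\le\cdots\le y_k$. By what was just proved, we cannot have both $y_1<y_{k-1}$ and $y_2<y_k$. So at least $k-1$ of the ratios are equal. Thus at each $\omega$ either $b\propto a$, or $b\propto a+\tau(\omega)e_{\sigma(\omega)}$ with $\tau(\omega)\ne0$. The set $S_{ij}$ consists of the points of the second kind with $\sigma(\omega)\in\{i,j\}$.

Since $v$ is constant on $S_{ij}$, so is $\tau$. Any two points of the second kind lie in a common $S_{ij}$, so $\tau$ is constant. Since $\Delta_{ij}$ takes both signs, $\sigma$ takes both values $i$ and $j$. So $\sigma$ takes all $k$ values. As $\Omega$ has $k$ points, it is a bijection from $\Omega$ to $[k]$.
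\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ties}]
Let $\Omega$ be the set of extensions of $\lambda$, with the conditional probabilities given by \eqref{consistent}. Identify $j\in A$ with $\lambda+e_j$. Let $b$ be the vector of weights of the items of $[k]$ in the extension, scaled as in the statement. Then \eqref{mix} holds with $a=w(\lambda)$, scaled likewise. If $\tau=0$, the result follows from Lemma \ref{lem:flat}. So assume that $\tau\ne0$.

Put $m:=\#A$ and $z:=b(D)$. By symmetry, all points $j\in A$ have the same probability $\kappa>0$, and $z$ has the same value $\zeta$ at all of them. At the point $j\in A$, item $j$ has weight $1+\tau$ and the other items of $A$ have weight $1$. On $\Omega\setminus A$, all items of $A$ have weight $1$.

Let $B\subseteq A$ have $c\in\{1,2,3,4\}$ elements. Evaluating \eqref{mix} on the event that the first item of $B\cup D$ lies in $B$ gives
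\[
\frac{c}{c+z_0}=\kappa c\,\frac{c+\tau}{c+\tau+\zeta}+\kappa(m-c)\,\frac{c}{c+\zeta}+\BE\Bigl[\frac{c}{c+z};\ \Omega\setminus A\Bigr].
\]
After division by $c$, this can be rearranged as
\[
\frac1{c+z_0}+\frac{\kappa\zeta}{c+\zeta+\tau}=\frac{\kappa(m+\zeta)}{c+\zeta}+\BE\Bigl[\frac1{c+z};\ \Omega\setminus A\Bigr].
\]
All the denominators are positive, since $1+\tau>0$. The two sides are the integrals of $(c+y)^{-1}$ with respect to
\[
\mu:=\delta_{z_0}+\kappa\zeta\,\delta_{\zeta+\tau},\qquad
\nu:=\kappa(m+\zeta)\,\delta_\zeta+\BP(z\in\cdot\,;\ \Omega\setminus A),
\]
and both measures have total mass $1+\kappa\zeta$. By Lemma \ref{lem:cheb} with $r=2$, the measure $\nu$ is carried by $\{z_0,\zeta+\tau\}$. Since $\zeta$ is an atom of $\nu$ and $\tau\ne0$, we get $\zeta=z_0$. Hence $z\in\{z_0,z_0+\tau\}$ on $\Omega\setminus A$.
\end{proof}

\end{document}
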